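\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Curvature Integrability for Maximal Submanifolds]
{Curvature Integrability for Maximal Submanifolds of Pseudo-Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the complete maximal spacelike $p$-dimensional submanifolds of $\HH^{p,q}$ whose second fundamental form belongs to $L^s$, for $p\geq 2$, $q\geq 1$, and $p-1<s<\infty$. We show that this integrability holds if and only if the Lorentz-invariant $\beta$-numbers of the asymptotic boundary belong to $\ell^s$, and if and only if the Gauss map of the boundary has finite critical Besov energy. For $p\geq 3$ and $0<s\leq p-1$, we show that it holds only for totally geodesic submanifolds. Thus, in dimension $p\geq3$, we obtain a characterization for every finite exponent.
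\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of complete minimal submanifolds of hyperbolic space through their boundary at infinity goes back to Anderson \cite{An}. For a surface, the integral of the squared norm of the second fundamental form is essentially the renormalized area (see \cite{AM}). Bishop \cite{B1} showed that the Jordan curves bounding minimal surfaces of finite renormalized area are the Weil-Petersson curves. Two of his descriptions of these curves are that their $\beta$-numbers, in the sense of Jones \cite{J}, are square summable, and that they are chord-arc with unit tangent in $H^{1/2}$. In \cite{B2} he asked what should replace such conditions for boundaries of higher dimension.

In the pseudo-hyperbolic space $\HH^{p,q}$, the corresponding objects are the complete maximal spacelike $p$-submanifolds. Their asymptotic Plateau problem was studied in \cite{BS} and \cite{LTW}, and solved in general by Seppi, Smith, and Toulisse \cite[Theorem A]{SST}. These authors also proved \cite[Theorem B]{SST} that the second fundamental form is in $L^s$ for all $s>p-1$ when the boundary is a spacelike sphere of class $C^{3,\alpha}$. For $p=s=2$, they posed the problem of expressing this integrability in terms of the boundary. Diaf, Moriani, Sma\"i, Smith, and Trebeschi \cite{DMSST} solved the case $(p,q,s)=(2,1,2)$, where the boundaries are the graphs of the Weil-Petersson circle homeomorphisms. For surfaces with quasisymmetric or $C^1$ boundary, see \cite{LT}. For $p\geq3$ we know of no earlier characterization, for any exponent.

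The purpose of this paper is to solve the problem in all dimensions and codimensions. We identify the boundaries for which the second fundamental form is in $L^s$, $s>p-1$, and for $p\geq3$ we show that there are no nontrivial examples when $s\leq p-1$.

We begin with notation. Fix $p\geq2$ and $q\geq1$, and let $m=p-1$. Let $V=\R^{p,q+1}$, with bilinear form $\la\cdot,\cdot\ra$ having $p$ positive directions, and let $\HH^{p,q}=\{x\in V:\la x,x\ra=-1\}$. We write $|v|=|\la v,v\ra|^{1/2}$; this is a Euclidean norm on each definite subspace. Throughout, $M$ is a connected, complete, spacelike $p$-dimensional submanifold of $\HH^{p,q}$ with zero mean curvature, and $\II$ is its second fundamental form. The asymptotic boundary $\Lambda$ of $M$ is the set of null rays which are limits of rays through points of $M$. It is a topological $m$-sphere. Let $\cC$ be the set of nonzero vectors on these rays. Then $\la\xi,\eta\ra\leq0$ for $\xi,\eta\in\cC$, and we call $\Lambda$ \emph{positive} if equality occurs only when $\xi$ and $\eta$ are on the same ray.

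A \emph{chart} is a choice of $\xi_\infty\in\cC$ and of a null vector $\xi_0$ with $\la\xi_0,\xi_\infty\ra=-1$. We identify $\{\xi_0,\xi_\infty\}^\perp$ with $\R^{m,q}$ and set
\[
\xi(w)=\xi_0+w+\tfrac12\la w,w\ra\xi_\infty,\qquad \Gamma=\{w\in\R^{m,q}:\xi(w)\in\cC\}.
\]
Note that $\la\xi(w),\xi(w')\ra=-\frac12\la w-w',w-w'\ra$. Suppose $\Lambda$ is positive. Then $\Gamma$ represents $\Lambda$ with one point removed, and its chords are spacelike. For $w\in\Gamma$ let
\[
B(w,r)=\{w'\in\Gamma:|w'-w|\leq r\}.
\]
The function $|w'-w|$ need not satisfy the triangle inequality.

By a \emph{plane} we mean a positive definite $m$-dimensional linear subspace $P$ of $\R^{m,q}$. The orthogonal projections onto $P$ and onto the negative definite space $P^\perp$ are denoted by $\pi_P$ and $\pi_P^\perp$. For every plane $P$ and every $w\in\Gamma$, we have
\begin{equation}\label{graphG}
\Gamma=\{w+u+F_{w,P}(u):u\in P\},
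\end{equation}
where $F_{w,P}:P\to P^\perp$ strictly decreases distances and $F_{w,P}(0)=0$ (see Section \ref{curv}). Hence $\Gamma$ has a tangent space $T_w$ at almost every $w$. Here ``almost every'' refers to Lebesgue measure on $P$, and does not depend on $P$. The volume measure of $\Gamma$ is $d\sigma=\det(I-\nabla F^{T}\nabla F)^{1/2}\,du$, with $F=F_{w,P}$. It is also independent of $P$.

In (i)--(iii) below, $\Lambda$ is positive and a chart is fixed.

(i) For $w\in\Gamma$, $r>0$, and a plane $P$, let
\[
\beta_P(w,r)=\frac1r\sup_{|u|\leq r}|F_{w,P}(u)|,\qquad \beta(w,r)=\inf_P\beta_P(w,r).
\]

(ii) For each $k\in\Z$, choose a maximal subset of $\Gamma$ whose distinct points satisfy $|w-w'|\geq2^k$. Let $\cD_k$ be the set of pairs $Q=(w_Q,r_Q)$ with $w_Q$ in this subset and $r_Q=2^k$. We call $\cD=\bigcup_k\cD_k$ a \emph{dyadic system}, and we set
\[
B_Q=B(w_Q,r_Q),\qquad \beta_Q=\beta(w_Q,8r_Q).
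\]
For each $k$, the sets $B_Q$, $Q\in\cD_k$, cover $\Gamma$, and only finitely many of their centers lie in any compact set.

(iii) A plane $P'$ is the graph of a linear map $L:P\to P^\perp$ with operator norm $\|L\|<1$. The angle $d(P,P')\geq0$ is defined by $\tanh d(P,P')=\|L\|$. If $T_w$ is spacelike for almost every $w$, the \emph{energy} of $\Gamma$ is
\[
\cE_s(\Gamma)=\int_\Gamma\int_\Gamma\frac{\sinh^s d(T_w,T_{w'})}{|w-w'|^{2m}}\,d\sigma(w)\,d\sigma(w').
\]
Otherwise we set $\cE_s(\Gamma)=\infty$.

These notions are invariant under translations, dilations, and $O(m,q)$. Our main result connects the curvature of $M$ with the discrete and the continuous quantities just defined.

\begin{Thm}\label{main}
Suppose $p\geq2$, $q\geq1$, and $p-1<s<\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\int_M|\II|^s<\infty$;
\item[(b)] $\Lambda$ is positive and $\sum_{Q\in\cD}\beta_Q^s<\infty$;
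\item[(c)] $\Lambda$ is positive and $\cE_s(\Gamma)<\infty$.
\end{enumerate}
In particular, (b) and (c) are independent of the chart and of the dyadic system.
\end{Thm}

The case $s=p$ describes the maximal submanifolds of finite total curvature in every dimension, and it includes the problem for surfaces stated in \cite{SST}. In dimension at least three, the remaining exponents are governed by a rigidity theorem. We write $B_M(x,t)$ for the closed geodesic balls of $M$.

\begin{Thm}\label{rigid}
Suppose $p\geq3$ and $0<s\leq p-1$. If $\int_M|\II|^s<\infty$, then $M$ is totally geodesic. Moreover, if $\Lambda$ is positive and $M$ is not totally geodesic, then for $o\in M$,
\begin{equation}\label{linear}
\liminf_{R\to\infty}\frac1R\int_{B_M(o,R)}|\II|^{p-1}>0.
\end{equation}
\end{Thm}

When the tangent planes stay away from the light cone, (c) is a classical Besov condition. As a consequence, the hypothesis $C^{3,\alpha}$ in \cite[Theorem B]{SST} can be lowered to $C^{1,1}$.

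\begin{Prop}\label{besov}
Suppose $p-1<s<\infty$.
\begin{enumerate}
\item[(1)] Suppose $\Lambda$ is positive and $\Gamma$ is the graph of $F:\R^m\to\R^q$ with Lipschitz constant less than $1$. Then $\II\in L^s(M)$ if and only if $\nabla F\in\dot B^{m/s}_{s,s}(\R^m)$, that is,
\begin{equation}\label{gagliardo}
\int_{\R^m}\int_{\R^m}\frac{\|\nabla F(u)-\nabla F(u')\|^s}{|u-u'|^{2m}}\,du\,du'<\infty.
\end{equation}
\item[(2)] If $\Lambda$ is a spacelike submanifold of class $C^{1,\gamma}$, where $m/s<\gamma\leq1$, then $\II\in L^s(M)$.
\end{enumerate}
\end{Prop}

In general, the tangent planes of the boundaries in Theorem \ref{main} can approach the light cone (Remark \ref{example}), so no single Euclidean norm is adapted to $\Gamma$. We attach one norm to each $Q\in\cD$ and absorb the change of norm between scales into an almost diagonal sum. This is the technique used for the reducing operators of a matrix weight by Frazier and Roudenko \cite[Section 2]{FR}. The estimate of $\II$ by the thickness of a convex hull is a version of an estimate of Seppi \cite{Se}. The Euclidean models for Section \ref{energy} are Dorronsoro's description of Besov spaces by local approximation \cite{Do} and the density bounds for tangent-point energies in \cite{SvM}. For Theorem \ref{rigid} we adapt the counting of critical points of Chern and Lashof \cite{CL}, in the trace-free form used in \cite{SX}, and Kuiper's method of top-sets \cite{K}.

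The proofs are arranged in the following way. In Section \ref{curv} we collect the estimates on $M$ and show that (a) implies (b) (Theorem \ref{atob}). The converse is Theorem \ref{btoa} in Section \ref{flat}, and the equivalence of (b) and (c) is Theorem \ref{bc} in Section \ref{energy}. These three results give Theorem \ref{main}. We prove Theorem \ref{rigid} in Section \ref{rigidity} and Proposition \ref{besov} in Section \ref{besovsec}.

\section{Curvature estimates and flatness of the boundary}\label{curv}

The first implication holds with a uniform constant. In this section, $C$ denotes constants depending only on $p$, $q$, and $s$.

\begin{Thm}\label{atob}
Suppose $m<s<\infty$ and $\II\in L^s(M)$. Then $\Lambda$ is positive, and for every chart and dyadic system,
\[
\sum_{Q\in\cD}\beta_Q^s\leq C\int_M|\II|^s .
\]
\end{Thm}

We use the standard description of $M$ as an entire graph (see \cite[Sections 3 and 4]{SST}). Let $V=\R^p\oplus\R^{q+1}$ be any orthogonal splitting into a positive and a negative definite subspace, and let $S^p_+=\{\theta=(\theta_0,\theta')\in S^p:\theta_0>0\}$. Then
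\begin{equation}\label{graphM}
M=\{\theta_0^{-1}(\theta',\omega(\theta)):\theta\in S^p_+\},
\end{equation}
where $\omega:S^p_+\to S^q$ is smooth and $\|d\omega\|<1$. The metric of $M$ is
\[
g=\theta_0^{-2}(g_{S^p}-\omega^*g_{S^q}),
\]
which is at most the hyperbolic metric $\theta_0^{-2}g_{S^p}$. The map $\omega$ extends continuously to the equator, and $\Lambda$ consists of the rays through $(\theta',\omega(0,\theta'))$, $|\theta'|=1$. For $v\in V$ let $h_v=-\la\cdot,v\ra$. Since $\omega$ shortens every arc in $S^p_+$, we have $h_\xi(x)>0$ for $\xi\in\cC$ and $x\in M$.

Next we justify \eqref{graphG}. If $\Lambda$ is positive, then $\Gamma$ is closed and homeomorphic to $\R^m$, and its nonzero chords $v$ satisfy $|\pi_P^\perp v|<|\pi_Pv|$. Hence $\pi_P:\Gamma\to P$ is injective and proper. By invariance of domain, it is onto.

The restriction to $M$ of a linear function $f$ on $V$ satisfies
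\begin{equation}\label{hess}
\nabla^2f=fg+f\circ\II,\qquad \Delta f=pf .
\end{equation}
The next lemma collects standard consequences of Ishihara's theorem.

\begin{Lemma}\label{bounded}
Let $x\in M$.
\begin{enumerate}
\item[(1)] We have $|\II|\leq C$, $\vol B_M(x,1)\geq1/C$, and $\vol B_M(x,t)\leq Ce^{mt}$.
\item[(2)] If $\Delta f=pf$ on $M$, then $|\nabla f(x)|+|\nabla^2f(x)|\leq C\sup_{B_M(x,1)}|f|$. If also $f>0$, then $|\nabla f|\leq Cf$.
\item[(3)] For $0<s<\infty$, we have $|\II(x)|^s\leq C\int_{B_M(x,1)}|\II|^s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Ishihara \cite{I} proved that $|\II|^2\leq pq$. An adapted orthonormal frame therefore changes at a bounded rate along short paths from $x$. So, in \eqref{graphM} with $\R^p=T_xM$, we have $\|d\omega\|\leq1/2$ and $|\nabla^2\omega|\leq C$ on a disk of fixed radius about the pole. By elliptic regularity, all derivatives of $\omega$ are bounded on a smaller disk. This gives the lower volume bound, and (2) follows from the Schauder and Harnack inequalities. The Gauss equation gives $\mathrm{Ric}\geq-mg$, so the upper volume bound follows from volume comparison. Simons' identity (see \cite{I}) and the bound on $\II$ give $\Delta|\II|^2\geq-C|\II|^2$, and (3) is the mean value inequality for subsolutions.
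\end{proof}

\begin{Lemma}\label{hull}
(1) Suppose $L$ is a linear map from $V$ to a normed space and $\ell$ is a linear functional on $V$. If $\|Lv\|\leq\ell(v)$ for all $v\in\cC$, then the same holds for all $v\in M$.

(2) Let $\pi$ be the orthogonal projection onto a negative definite subspace $N\subset V$ of dimension $q$. Then, for $x\in M$,
\[
|\II(x)|\leq C\sup_{y\in B_M(x,1)}|\pi y| .
\]
\end{Lemma}

\begin{proof}
For (1), by duality we may assume $L=0$. Fix $o\in M$ and $\epsilon>0$. The function $f=\ell+\epsilon h_o$ is positive on $\cC$, and hence on $M$ outside a compact set. Since $\Delta f=pf$, it has no negative minimum. Thus $f\geq0$ on $M$, and we let $\epsilon\to0$.

For (2), let $\delta$ be the supremum. Since $\II$ is bounded, we may assume $\delta$ is small. By \eqref{hess} and Lemma \ref{bounded}, $|\pi\circ\II(x)|\leq C\delta$ and $|\pi Y|\leq C\delta|Y|$ for $Y\in T_xM$. The components of a unit vector of $N$ along $x$ and $T_xM$ are therefore $O(\delta)$. So the orthogonal projection from $N$ to the normal space $N_xM$ is nearly isometric. Both spaces have dimension $q$, so the same is true of its adjoint, which is the restriction of $\pi$ to $N_xM$. Hence $|\II(x)|\leq C\delta$.
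\end{proof}

For $\xi\in\cC$ and $x\in M$, write
\begin{equation}\label{decomp}
\xi=h_\xi(x)\,(x+X_\xi+n_\xi),\qquad X_\xi\in T_xM,\quad n_\xi\in N_xM .
\end{equation}
Then $X_\xi=-\nabla\log h_\xi$ and $|X_\xi|^2=1+|n_\xi|^2$. By Lemma \ref{bounded}, $1\leq|X_\xi|\leq C$. We measure the thickness of $\Lambda$, as seen from $x$, by the bounded function
\[
\tau(x)=\sup_{\xi\in\cC}|n_\xi(x)| .
\]

\begin{Lemma}\label{thick}
For every $x\in M$,
\begin{equation}\label{tauest}
\tau(x)\leq\int_0^\infty e^{-t}\sup_{B_M(x,t)}|\II|\,dt .
\end{equation}
If $\II\in L^s(M)$ for some $0<s<\infty$, then $\Lambda$ is positive.
\end{Lemma}

\begin{proof}
We differentiate $\xi/h_\xi=x+X_\xi+n_\xi$ along a tangent vector $Y$ and take normal components, to obtain
\begin{equation}\label{normalder}
\nabla^\perp_Yn_\xi=\la X_\xi,Y\ra n_\xi-\II(Y,X_\xi).
\end{equation}
Let $x_t$ be the integral curve of $Y=X_\xi/|X_\xi|^2$ with $x_0=x$. Its speed is at most $1$, and $h_\xi(x_t)=e^{-t}h_\xi(x)$. By \eqref{normalder}, the covariant derivative of $e^{-t}n_\xi(x_t)$ has norm at most $e^{-t}|\II(x_t)|$. Since $n_\xi$ is bounded, integration over $(0,\infty)$ gives \eqref{tauest}.

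Now suppose $\II\in L^s$. By Lemma \ref{bounded}(3), $\II$ tends to $0$ at infinity. By \eqref{tauest} and dominated convergence, so does $\tau$. Suppose $\xi,\eta\in\cC$ are on different rays and $\la\xi,\eta\ra=0$. Then
\[
\eta/h_\eta-\xi/h_\xi=(X_\eta-X_\xi)+(n_\eta-n_\xi)
\]
is a nonzero null vector, so $\delta:=|n_\eta-n_\xi|=|X_\eta-X_\xi|>0$. Along the curve $x_t$ above, \eqref{normalder} gives
\[
\nabla^\perp_Y(n_\eta-n_\xi)=(n_\eta-n_\xi)+\la X_\eta-X_\xi,Y\ra n_\eta-\II(Y,X_\eta-X_\xi).
\]
Thus $\delta'\geq(1-\tau-|\II|)\delta$. The curve leaves every compact set, because $h_\xi(x_t)\to0$. Hence $\delta$ is unbounded, which contradicts $\delta\leq2\tau$.
\end{proof}

Suppose $\Lambda$ is positive. For $w\in\Gamma$ and $r>0$, define the linear functional
\[
H_{w,r}=r\,h_{\xi_\infty}+r^{-1}h_{\xi(w)} .
\]
It is positive on $\cC$, since
\begin{equation}\label{Hvalues}
H_{w,r}(\xi(w'))=r+\frac{|w'-w|^2}{2r}\quad(w'\in\Gamma),\qquad H_{w,r}(\xi_\infty)=\frac1r .
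\end{equation}
Replacing the chart $(\xi_\infty,\xi_0)$ by $(r\xi_\infty,\xi(w)/r)$ changes $\Gamma$ by a translation and a dilation. We can therefore normalize any given pair $(w,r)$ to be $(0,1)$.

\begin{proof}[Proof of Theorem \ref{atob}]
Positivity is contained in Lemma \ref{thick}. Let $Q\in\cD$. By \eqref{Hvalues} and Lemma \ref{hull}(1), $H_{w_Q,r_Q}$ dominates a Euclidean norm on $M$. So it attains its minimum on $M$ at some point $x_Q$. We claim that
\begin{equation}\label{xQ}
r_Qh_{\xi_\infty}(x_Q)\approx1,\qquad r_Q^{-1}h_{\xi(w_Q)}(x_Q)\approx1,\qquad \beta_Q\leq C\tau(x_Q).
\end{equation}

Normalize $Q=(0,1)$. Write $x=x_Q$, $a=h_{\xi_\infty}(x)$, and $b=h_{\xi_0}(x)$, and let $X_\infty,n_\infty,X_0,n_0$ be the components of $\xi_\infty$ and $\xi_0$ in \eqref{decomp}. At the minimum, $aX_\infty+bX_0=0$, so $a\approx b$. Also,
\[
1=-\la\xi_\infty,\xi_0\ra=ab\,\bigl(1+|X_\infty||X_0|-\la n_\infty,n_0\ra\bigr).
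\]
The last factor lies between $1$ and $C$. This gives the first two parts of \eqref{xQ}.

For the third part, we may assume that $\tau=\tau(x)$ is small, since $\beta_Q\leq1$. From $\xi_\infty+\xi_0=(a+b)x+an_\infty+bn_0$, we obtain
\begin{equation}\label{Hlower}
H_{0,1}(\xi)\geq(a+b)(1-\tau^2)h_\xi(x),\qquad \xi\in\cC .
\end{equation}
For $\nu\in N_xM$, we have $|\la\nu,\xi\ra|\leq\tau h_\xi(x)|\nu|$. The orthogonal projection of $\nu$ onto $\R^{m,q}$ is
\[
\nu'=\nu+\la\nu,\xi_\infty\ra\xi_0+\la\nu,\xi_0\ra\xi_\infty ,
\]
and $\la\nu',\nu'\ra=-(1+O(\tau^2))|\nu|^2$. So the vectors $\nu'$ form $P^\perp$ for a plane $P$. For $w'\in\Gamma$, \eqref{Hvalues} and \eqref{Hlower} give
\[
|\la w',\nu'\ra|=|\la\xi(w'),\nu'\ra|\leq C\tau(1+|w'|^2)|\nu| .
\]
The points $w'$ of $\Gamma$ over the disk $|u|\leq8$ of $P$ satisfy $|w'|\leq8$. Hence $\beta_P(0,8)\leq C\tau$, which proves \eqref{xQ}.

Next, any ball $B_M(y,1)$ contains $x_Q$ for at most $C$ indices $Q$. Indeed, by Lemma \ref{bounded}(2), the first two parts of \eqref{xQ} then hold with $y$ in place of $x_Q$. The first allows only boundedly many values of $r_Q$. Fix one of them, say $r$, and give $V=\R y\oplus T_yM\oplus N_yM$ the natural Euclidean norm. The vectors $\xi(w_Q)/r$ have Euclidean norm at most $C$. They are $1$-separated, because the Euclidean norm of $\xi(w)-\xi(w')$ is at least $|\xi(w)-\xi(w')|=|w-w'|$. So their number is bounded.

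By Lemma \ref{bounded}(1), it follows that a ball of radius $t+1$ contains $x_Q$ for at most $Ce^{mt}$ indices. Thus, by Lemma \ref{bounded}(3),
\[
\sum_Q\sup_{B_M(x_Q,t)}|\II|^s\leq C\sum_Q\int_{B_M(x_Q,t+1)}|\II|^s\leq Ce^{mt}\int_M|\II|^s .
\]
Finally, \eqref{tauest}, \eqref{xQ}, and Minkowski's inequality yield
\[
\Bigl(\sum_Q\beta_Q^s\Bigr)^{1/s}\leq C\,\|\II\|_{L^s}\int_0^\infty e^{-t+mt/s}\,dt ,
\]
and the integral converges because $s>m$.
\end{proof}

\section{Equivalence of the curvature and flatness conditions}\label{flat}

In this section and the next, $\Lambda$ is positive, a chart and a dyadic system are fixed, and constants may depend on these data. We prove the converse of Theorem \ref{atob}.

\begin{Thm}\label{btoa}
Suppose $m<s<\infty$ and $\sum_{Q\in\cD}\beta_Q^s<\infty$. Then $\II\in L^s(M)$.
\end{Thm}

Each plane $P$ defines a Euclidean norm on $\R^{m,q}$ by $\|v\|_P^2=|\pi_Pv|^2+|\pi_P^\perp v|^2$. Let $P'$ be the graph of $L:P\to P^\perp$, and let $t=d(P,P')$. The singular value decomposition of $L$ shows that $P'$ is obtained from $P$ by boosts in mutually orthogonal two-dimensional subspaces, the largest of which has angle $t$. Thus there are unit vectors $e\in P$ and $f\in P^\perp$ such that
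\begin{equation}\label{boost}
e'=e\cosh t+f\sinh t\in P',\qquad f'=e\sinh t+f\cosh t\in P'^\perp ,
\end{equation}
and we have
\begin{equation}\label{norms}
e^{t}=\sup_{v\neq0}\frac{\|v\|_{P'}}{\|v\|_P},\qquad |\pi_{P'}^\perp v|\leq|\pi_Pv|\sinh t+|\pi_P^\perp v|\cosh t .
\end{equation}
In particular, $d$ is a complete metric on the set of planes.

The following lemma takes the place of the triangle inequality on $\Gamma$. Note that $\beta_P(w,r)$ is continuous in $(w,r)$ and is less than $1$.

\begin{Lemma}\label{elem}
Let $P$ be a plane, $r>0$, $w,w'\in\Gamma$, and $u=\pi_P(w'-w)$.
\begin{enumerate}
\item[(1)] If $|u|\geq r$, then $|w'-w|^2\geq(1-\beta_P(w,r))\,r|u|$. In particular, if $\beta_P(w,r)\leq1/2$ and $|w'-w|\leq r/2$, then $|u|<r$.
\item[(2)] If $K\subset\Gamma$ is relatively compact, so is $\bigcup_{w\in K}B(w,r)$.
\item[(3)] If $|w'-w|\leq r$, then $\beta_P(w',2r)\leq4\beta_P(w,4r)$. If in addition $\beta_P(w,4r)\leq1/4$, then $|u|\leq2r$.
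\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F=F_{w,P}$. For $|u|\geq r$, we have $|F(u)|\leq r\beta_P(w,r)+|u|-r$. Since $|w'-w|^2=(|u|-|F(u)|)(|u|+|F(u)|)$, this gives (1). Part (2) follows, because $\sup_K\beta_P(\cdot,r)<1$.

For (3), we may assume $\beta_P(w,4r)\leq1/4$. By (1), $|u|<4r$. So $|F(u)|\leq r$ and $|u|^2=|w'-w|^2+|F(u)|^2\leq2r^2$. The estimate now follows from $F_{w',P}(z)=F(u+z)-F(u)$.
\end{proof}

\begin{Lemma}\label{twoplanes}
Let $w\in\Gamma$ and $r>0$. Suppose the planes $P,P'$ satisfy
\[
\|v\|_P,\ \|v\|_{P'}\leq Ar,\qquad |\pi_P^\perp v|,\ |\pi_{P'}^\perp v|\leq\delta r,
\]
whenever $w+v\in B(w,r)$. Then $d(P,P')\leq C_A\delta$, where $C_A$ depends only on $A$.
\end{Lemma}

\begin{proof}
Take $t,e,f,e',f'$ as in \eqref{boost}. By continuity and Lemma \ref{elem}(1), there is $\lambda\geq r$ such that $v=\lambda e+z$, with $z=F_{w,P}(\lambda e)$, satisfies $|v|=r$. Then
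\[
\delta r\geq|\la v,f'\ra|\geq r\sinh t-\delta r\cosh t ,
\]
so $\tanh t\leq2\delta$. Since $e'+f'=\exp(t)(e+f)$, we also have
\[
2Ar\geq\la v,e'+f'\ra\geq\exp(t)(\lambda-|z|)=\frac{\exp(t)\,r^2}{\lambda+|z|}\geq\frac{\exp(t)\,r}{2A}.
\]
Thus $t\leq\log(4A^2)$, and in this range $t$ is comparable to $\tanh t$.
\end{proof}

We now select one plane, and hence one norm, for each $Q$. Let $B_Q^*=\bigcup_{w\in B_Q}B(w,r_Q)$.

\begin{Lemma}\label{planes}
Suppose $\sum_Q\beta_Q^s<\infty$. Then there are planes $P_Q$, numbers $b_Q\geq0$ with $\sum_Qb_Q^s<\infty$, and a constant $C$, with the following properties.
\begin{enumerate}
\item[(1)] For $w\in B_Q^*$,
\begin{align}
\|w'-w\|_{P_Q}&\leq C\bigl(r_Q+r_Q^{-1}|w'-w|^2\bigr),&& w'\in\Gamma,\label{size}\\
|\pi_{P_Q}^\perp(w'-w)|&\leq Cb_Qr_Q,&& w'\in B(w,r_Q).\label{height}
\end{align}
\item[(2)] If $r_Q\leq r_{Q'}\leq2r_Q$ and $B_Q^*$ meets $B_{Q'}^*$, then $d(P_Q,P_{Q'})\leq C(b_Q+b_{Q'})$.
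\item[(3)] We have $\sigma(B(w,r))\leq Cr^m$. For $i\geq0$, each $B_Q$ meets at most $C2^{im}$ of the sets $B_{Q'}$ with $r_{Q'}=2^{-i}r_Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $P_Q$ so that the numbers $b_Q=\beta_{P_Q}(w_Q,8r_Q)$ still belong to $\ell^s$. Two applications of Lemma \ref{elem}(3) give $\beta_{P_Q}(w,2r_Q)\leq16b_Q$ for $w\in B_Q^*$. For all but finitely many $Q$, we have $16b_Q\leq1/2$, and then \eqref{size} and \eqref{height} follow from Lemma \ref{elem}(1). For each remaining $Q$, the set $B_Q^*$ is relatively compact, so $\sup_{B_Q^*}\beta_{P_Q}(\cdot,2r_Q)<1$. Then \eqref{size} again follows from Lemma \ref{elem}(1), and it implies \eqref{height} because $b_Q>1/32$.

Part (2) follows from (1) and Lemma \ref{twoplanes}, applied at a common point with $r=r_Q$.

For (3), choose $Q$ with $w\in B_Q$ and $r\leq r_Q<2r$. By \eqref{size}, $B(w,r)$ lies over a disk of radius $Cr$ in $P_Q$, and $d\sigma\leq du$. Similarly, the centers $w_{Q'}$ in the last statement lie over a disk of radius $Cr_Q$ in $P_Q$. Their projections are $r_{Q'}$-separated, since $|\pi_Pv|\geq|v|$ for spacelike $v$.
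\end{proof}

A \emph{chain} at $w\in\Gamma$ is a sequence $Q_k\in\cD_k$, $k\in\Z$, with $w\in B_{Q_k}$ for every $k$. For a given chain we write $P_k=P_{Q_k}$ and $b_k=b_{Q_k}$. By Lemma \ref{planes}(2) and H\"older's inequality, for $k\leq l$,
\begin{equation}\label{chain}
d(P_k,P_l)\leq C\sum_{i=k}^lb_i\leq C(l-k+1)^{1-1/s}.
\end{equation}
Hence, for any $A,\epsilon>0$, and uniformly over all chains,
\begin{equation}\label{growth}
\exp\Bigl(A\sum_{i=k}^lb_i\Bigr)\leq C_{A,\epsilon}\,2^{\epsilon(l-k)} .
\end{equation}
By \eqref{norms}, the norms along a chain therefore change by at most an arbitrarily small power of the ratio of the scales.

\begin{proof}[Proof of Theorem \ref{btoa}]
For $Q\in\cD$, let
\[
M_Q=\{x\in M:H_{w,r_Q}(x)\leq5\ \text{for some }w\in B_Q\}.
\]
We first show that these sets cover $M$. Let $x\in M$, $r=1/h_{\xi_\infty}(x)$, and $\lambda=\inf_{w\in\Gamma}h_{\xi(w)}(x)$. The inequality $h_x\geq\lambda h_{\xi_\infty}$ holds on $\cC$. By Lemma \ref{hull}(1) it holds at $x$, so $\lambda\leq r$. Choose $w\in\Gamma$ with $h_{\xi(w)}(x)\leq2r$, and then $Q$ with $w\in B_Q$ and $r_Q\leq r<2r_Q$. Then $x\in M_Q$.

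Next we show that $\vol M_Q\leq C$. Normalize $Q=(0,1)$. Use the splitting of $V$ whose positive part is $P_Q\oplus\R(\xi_0-\xi_\infty)$, and let $\|\cdot\|$ be the associated Euclidean norm. Let $w\in B_Q$ and $w'\in\Gamma$. By \eqref{size}, $\|w\|\leq C$ and $\|w'-w\|\leq C(1+|w'-w|^2)$. Expanding $\la w',w'\ra$ about $w$, we obtain
\[
\|\xi(w')\|\leq C(1+|w'-w|^2).
\]
By \eqref{Hvalues} and Lemma \ref{hull}(1), $\|x\|\leq CH_{w,1}(x)$ on $M$. Thus $\theta_0\geq1/C$ on $M_Q$, in the coordinates \eqref{graphM}. Since $g$ is at most the hyperbolic metric, $\vol M_Q\leq C$.

Now we estimate $\II$ on $M_Q$. Fix $\epsilon>0$ with $1-\epsilon>m/s$. Let $Q\in\cD_k$, $w\in B_Q$, and $x\in M$, with $H_{w,2^k}(x)\leq5$. Take a chain at $w$, translate so that $w=0$, and put
\[
\delta=\sum_{i\geq0}2^{-(1-\epsilon)i}\,b_{k+i}.
\]
For $w'\in\Gamma$, let $j\geq0$ be the least integer with $|w'|\leq2^{k+j}$. By Lemma \ref{planes}(1),
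\[
\|w'\|_{P_{k+j}}\leq C2^{k+j},\qquad |\pi^\perp_{P_{k+j}}w'|\leq C2^{k+j}b_{k+j}.
\]
We pass from $P_{k+j}$ to $P_k$ by \eqref{norms}, \eqref{chain}, and \eqref{growth}. This gives
\[
|\pi^\perp_{P_k}w'|\leq C2^{k+j+\epsilon j}\sum_{i=0}^jb_{k+i}\leq C\delta\,2^{k+2j}\leq C\delta\,H_{0,2^k}(\xi(w')).
\]
Let $\pi$ be the orthogonal projection of $V$ onto $P_k^\perp\subset\R^{m,q}$. Then $\pi\xi(w')=\pi^\perp_{P_k}w'$ and $\pi\xi_\infty=0$. By Lemma \ref{hull}(1), $|\pi y|\leq C\delta H_{0,2^k}(y)$ for $y\in M$. By Lemma \ref{bounded}(2), $H_{0,2^k}\leq C$ on $B_M(x,1)$. Lemma \ref{hull}(2) now gives $|\II(x)|\leq C\delta$.

Let $a_{Q,i}^s$ be the sum of $b_{Q'}^s$ over all $Q'$ with $r_{Q'}=2^ir_Q$ and $B_{Q'}\cap B_Q\neq\emptyset$. We have shown that
\[
\sup_{M_Q}|\II|\leq C\sum_{i\geq0}2^{-(1-\epsilon)i}a_{Q,i}.
\]
By Lemma \ref{planes}(3), $\sum_Qa_{Q,i}^s\leq C2^{im}\sum_Qb_Q^s$. Therefore,
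\[
\|\II\|_{L^s}\leq C\Bigl(\sum_Q\sup_{M_Q}|\II|^s\Bigr)^{1/s}\leq C\sum_{i\geq0}2^{-(1-\epsilon-m/s)i}\Bigl(\sum_Qb_Q^s\Bigr)^{1/s}<\infty .\qedhere
\]
\end{proof}

\section{Equivalence of the flatness and energy conditions}\label{energy}

The last equivalence in Theorem \ref{main} involves only the boundary.

\begin{Thm}\label{bc}
Suppose $m<s<\infty$. Then $\sum_{Q\in\cD}\beta_Q^s<\infty$ if and only if $\cE_s(\Gamma)<\infty$.
\end{Thm}

We prove the two directions separately.

\begin{Lemma}\label{btoc}
If $m<s<\infty$ and $\sum_Q\beta_Q^s<\infty$, then $\cE_s(\Gamma)<\infty$.
\end{Lemma}

\begin{proof}
Enumerate each $\cD_k$, and let $Q_k(w)$ be the first $Q\in\cD_k$ with $w\in B_Q$. This defines a chain at each $w$, whose planes $P_k(w)$ and numbers $b_k(w)$ are measurable in $w$. Let
\[
S_k(w)=\sum_{i\geq0}b_{k-i}(w).
\]
We first show that $S_0<\infty$ almost everywhere. Fix $Q\in\cD_0$, and let $\lambda$ be Lebesgue measure on $P_Q$, lifted to $\Gamma$. If $Q'\in\cD_{-i}$, $i\geq1$, and $B_{Q'}$ meets $B_Q$, then $Q$ and $Q'$ belong to a common chain. By \eqref{norms}, \eqref{chain}, and \eqref{growth}, $\|\cdot\|_{P_Q}\leq C2^{i/2}\|\cdot\|_{P_{Q'}}$. So \eqref{size} gives $\lambda(B_{Q'})\leq C2^{-im/2}$. Hence $\int_{B_Q}b_{-i}^s\,d\lambda\leq C2^{-im/2}$, and $S_0\in L^s(B_Q,\lambda)$.

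Suppose $S_0(w)<\infty$. By \eqref{chain}, $P_k(w)$ converges to a plane $P$ as $k\to-\infty$, and $d(P,P_k(w))\leq CS_k(w)$. By Lemma \ref{planes}(1) and \eqref{norms}, $|\pi_P^\perp(w'-w)|=o(|w'-w|)$ as $w'\to w$ in $\Gamma$. Thus $F_{w,P}(u)=o(|u|)$, and $T_w=P$ is spacelike.

Let $w,w'$ be two such points, with $2^{k-1}<|w-w'|\leq2^k$. By Lemma \ref{planes}(2),
\[
d(T_w,T_{w'})\leq A\max\bigl(S_k(w),S_k(w')\bigr)
\]
for some constant $A$. Fix $0<\epsilon<m/s$. For $t_i\geq0$, telescoping gives
\[
\exp\Bigl(\sum_{i\geq0}t_i\Bigr)-1\leq\sum_{i\geq0}t_i\exp(t_0+\dots+t_i).
\]
We take $t_i=Ab_{k-i}$ and apply \eqref{growth}, to obtain
\[
\sinh d(T_w,T_{w'})\leq C\bigl(G_k(w)+G_k(w')\bigr),\qquad G_k=\sum_{i\geq0}2^{\epsilon i}b_{k-i}.
\]
By symmetry and Lemma \ref{planes}(3),
\[
\cE_s(\Gamma)\leq C\sum_k2^{-km}\int_\Gamma G_k^s\,d\sigma,\qquad \int_\Gamma b_j^s\,d\sigma\leq C2^{jm}\sum_{Q\in\cD_j}b_Q^s .
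\]
Minkowski's inequality now yields
\[
\cE_s(\Gamma)^{1/s}\leq C\sum_{i\geq0}2^{(\epsilon-m/s)i}\Bigl(\sum_Qb_Q^s\Bigr)^{1/s}<\infty.\qedhere
\]
\end{proof}

The difficulty in the other direction is that nearly null parts of $\Gamma$ have very small $\sigma$-measure. We obtain a lower bound for $\sigma$ by a continuity argument in the scale.

\begin{Lemma}\label{ctob}
If $m<s<\infty$ and $\cE_s(\Gamma)<\infty$, then $\sum_Q\beta_Q^s<\infty$.
\end{Lemma}

\begin{proof}
Let $\alpha_P(w,r)^s$ be the average of $\|\nabla F_{w,P}\|^s$ over the disk $|u|\leq r$, and let $\alpha=\inf_P\alpha_P$. The function $\alpha$ is upper semicontinuous. It is continuous in $r$, because $\|\nabla F_{w,P}\|\leq1$ for every $P$. Since $s>m$, Morrey's inequality gives $\beta_P\leq C\alpha_P$. Also, there is $C_1\geq1$ such that
\begin{equation}\label{alphamove}
\alpha(w,r)\leq C_1\alpha(w',2r)\qquad\text{if }|w-w'|\leq r/2 .
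\end{equation}
Indeed, if $\beta_P(w',2r)\leq1/4$, then by Lemma \ref{elem}(3) the disk of radius $r$ about $\pi_Pw$ is contained in the disk of radius $2r$ about $\pi_Pw'$. Otherwise $\alpha_P(w',2r)$ is bounded below, while $\alpha\leq1$.

Suppose $T_w$ is spacelike, and let $F=F_{w,T_w}$. At almost every $w'=w+u+F(u)$, with $t=d(T_w,T_{w'})$, we have
\[
\|\nabla F(u)\|=\tanh t,\qquad d\sigma\geq(\cosh t)^{-m}du,\qquad |w'-w|\leq|u| .
\]
Since $s>m$, it follows that
\[
E(w):=\int_\Gamma\frac{\sinh^sd(T_w,T_{w'})}{|w-w'|^{2m}}\,d\sigma(w')\geq\int_{T_w}\frac{\|\nabla F(u)\|^s}{|u|^{2m}}\,du .
\]
Therefore,
\[
\alpha(w,r)^s\leq Cr^mE(w),\qquad \int_0^\infty\alpha(w,r)^s\frac{dr}{r^{m+1}}\leq CE(w).
\]
So $d\mu=\alpha^sr^{-m-1}\,d\sigma\,dr$ is a finite measure on $\Gamma\times(0,\infty)$. Moreover, $\alpha(w,r)\to0$ as $r\to0$ for each $w$ in the set $\Gamma_0=\{E<\infty\}$. This set is dense, since $\sigma$ has positive density almost everywhere.

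Choose $\epsilon_0>0$ so small that $\alpha(w,r)<\epsilon_0$ implies
\[
\beta(w,r)<1/2\qquad\text{and}\qquad\sigma(B(w,r/2))\geq r^m/C .
\]
The second inequality holds because, for a suitable $P$, Chebyshev's inequality gives $\|\nabla F_{w,P}\|\leq1/2$ on at least half of the disk $|u|\leq r/2$. We also have $\alpha(w',2r)\leq2\alpha(w',t)$ for $2r\leq t\leq4r$. Averaging \eqref{alphamove} thus gives
\begin{equation}\label{local}
\alpha(w,r)^s\leq C\mu\bigl(B(w,r/2)\times[2r,4r]\bigr)\qquad\text{if }\alpha(w,r)<\epsilon_0 .
\end{equation}

We claim that $\alpha<\epsilon_0$ outside a compact subset of $\Gamma\times(0,\infty)$. By Lemma \ref{elem}(2) and the finiteness of $\mu$, the right side of \eqref{local} tends to $0$ as $(w,r)$ leaves all compact sets. Let $\epsilon_1=\epsilon_0/(2C_1)$. Then there is a compact set $K\times[a,b]$ outside which $\alpha$ takes no value in $[\epsilon_1,\epsilon_0)$. By continuity in $r$, we have $\alpha(w',r)<\epsilon_1$ whenever $w'\in\Gamma_0$ and either $r<a$ or $w'\notin K$. By \eqref{alphamove} and density, $\alpha(w,r)<\epsilon_0$ whenever $r<a/2$ or $w\notin K$. For $w\in K$ and $r$ large, we apply \eqref{alphamove} with one fixed $w'\in\Gamma_0\setminus K$. This proves the claim.

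After discarding finitely many $Q$, we therefore have $\alpha(w',8r_Q)<\epsilon_0$ for all $w'\in B(w_Q,4r_Q)$. By \eqref{local},
\[
\beta_Q^s\leq C\mu\bigl(B(w_Q,4r_Q)\times[16r_Q,32r_Q]\bigr).
\]
The sets on the right have bounded overlap. Indeed, if $(w',t)$ lies in the set with index $Q$, then $t$ determines $r_Q$ up to two choices. By Lemma \ref{elem}(1), $B(w',4r_Q)$ lies over a disk of radius $8r_Q$ in some plane, so it contains boundedly many $r_Q$-separated points. Since $\mu$ is finite, the lemma follows.
\end{proof}

Lemmas \ref{btoc} and \ref{ctob} give Theorem \ref{bc}, and the proof of Theorem \ref{main} is complete.

\section{Rigidity for $0<s\leq p-1$}\label{rigidity}

In this section $p\geq3$, so $m\geq2$. Fix $o\in M$, and let
\[
\Sigma_t=\{x\in M:h_o(x)=t\},\qquad t>1.
\]
Theorem \ref{rigid} will follow from a lower bound on each of these level sets.

\begin{Thm}\label{level}
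Suppose $\Lambda$ is positive and $M$ is not totally geodesic. Then there are $c>0$ and $t_0>1$ such that $\int_{\Sigma_t}|\II|^m\geq c$ for all $t\geq t_0$.
\end{Thm}

We identify $\Lambda$ with the intersection of $\cC$ and the affine hyperplane $\mathcal A=\{h_o=1\}$. Use \eqref{graphM} with $\R^p=T_oM$, so that $o$ lies over the pole $\theta_*$. Let $\vartheta$ be the distance from $\theta$ to $\theta_*$, and let $\varphi$ be the distance from $\omega(\theta)$ to $\omega(\theta_*)$. Then $\varphi<\vartheta$ for $0<\vartheta\leq\pi/2$, so $\cos\varphi$ has a positive lower bound. We have $h_o=\cos\varphi/\cos\vartheta$, and along a meridian,
\[
\frac{d}{d\vartheta}\log h_o\geq\tan\vartheta-\tan\varphi>0 .
\]
Thus $\Sigma_t$ is a smooth $m$-sphere, with one point over each meridian. Following the meridians gives homeomorphisms
\[
\Phi_t:\Lambda\to t^{-1}\Sigma_t\subset\mathcal A,
\]
which converge uniformly to the identity as $t\to\infty$. Since $g$ is at most the hyperbolic metric, we also have
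\begin{equation}\label{sublevel}
\{x\in M:h_o(x)\leq t\}\subset B_M(o,\log t+C).
\end{equation}

\begin{Lemma}\label{saddle}
Under the hypotheses of Theorem \ref{level}, there are $t_0\geq2$ and a nonempty bounded open set $\mathcal O\subset o^\perp$ with the following property. If $t\geq t_0$, $v\in\mathcal O$, and $\la\cdot,v\ra$ is a Morse function on $\Sigma_t$, then it has a critical point with indefinite Hessian.
\end{Lemma}

\begin{proof}
Let $K$ be the convex hull of $\Lambda$ in $\mathcal A$. If $\dim K\leq p$, then Lemma \ref{hull}(1) shows that $M$ lies in a linear subspace of dimension $p+1$, so $M$ is totally geodesic. Hence $\dim K>p$. By positivity, $h_\xi$ vanishes on $\Lambda$ only at $\xi$. So $\Lambda$ is exactly the set of extreme points of $K$. The relative boundary of $K$ is a sphere of dimension greater than $m$, and thus is not contained in $\Lambda$. Consequently $K$ has a proper face of positive dimension.

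Let $D$ be a face of least positive dimension, and let $Z$ be its relative boundary. All proper faces of $D$ are points. Therefore $Z=D\cap\Lambda$, and $Z\neq\Lambda$. The set $Z$ is a sphere, possibly of dimension $0$. For small $\delta>0$, the $2\delta$-neighborhood of $Z$, in a Euclidean metric on $\mathcal A$, has a retraction $\rho$ onto $Z$: we project onto the affine span of $D$, and then radially from a relative interior point of $D$. Let $U$ be the open $\delta$-neighborhood of $Z$, with $\delta$ so small that $\Lambda\not\subset U$.

Since $D$ is a face, it is disjoint from the compact convex hull of $\Lambda\setminus U$. By strict separation, there are $v_0\in o^\perp$ and $a\in\R$ such that $\la\cdot,v_0\ra>a$ on $Z$ and $\la\cdot,v_0\ra<a$ on $\Lambda\setminus U$. For $v$ in a small neighborhood $\mathcal O$ of $v_0$ and all large $t$, the set
\[
\Omega=\{y\in t^{-1}\Sigma_t:\la y,v\ra>a\}
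\]
then satisfies $\Phi_t(Z)\subset\Omega\subset\Phi_t(\Lambda\cap U)$. In particular, $\Omega$ is a nonempty proper subset of $t^{-1}\Sigma_t$, and it lies in the domain of $\rho$. The map $\rho\circ\Phi_t:Z\to Z$ factors through $\Omega$ and is homotopic to the identity. So $\Omega$ is not contractible.

On the other hand, suppose a Morse function on a sphere of dimension $m\geq2$ has critical points only of index $0$ and $m$. Then it has exactly one minimum and one maximum, and each of its nonempty proper strict superlevel sets is an open disk. This cannot be the case for $\la\cdot,v\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Fix $t\geq t_0$. For $x\in\Sigma_t$, let $\mathcal N_x$ be the orthogonal complement of $T_x\Sigma_t$ in $o^\perp$. Then $x$ is a critical point of $\la\cdot,v\ra$ on $\Sigma_t$, for $v\in o^\perp$, exactly when $v\in\mathcal N_x$. We have
\[
\mathcal N_x=\R e_x\oplus\mathcal N'_x,\qquad e_x=\frac{x-to}{\sqrt{t^2-1}},
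\]
where $e_x$ is a spacelike unit vector and $\mathcal N'_x$ is the orthogonal complement of $\R o\oplus\R x\oplus T_x\Sigma_t$. The space $\mathcal N'_x$ is negative definite of dimension $q$. Write $v=\kappa e_x+n$, with $n\in\mathcal N_x'$. Since $x/t$ is bounded, and
\[
\kappa=\frac{\la v,x\ra}{\sqrt{t^2-1}},\qquad |n|^2=\kappa^2-\la v,v\ra ,
\]
we have
\begin{equation}\label{fiber}
|\kappa|+|n|\leq C\qquad\text{for }v\in\mathcal O\cap\mathcal N_x,
\end{equation}
with $C$ independent of $t$ and $x$.

For $v\in\mathcal N_x$ there is a Lagrange multiplier $\lambda$ such that $v-\lambda o$ is orthogonal to $T_xM$. Write $v-\lambda o=\lambda'x+\nu$, with $\nu\in N_xM$. By \eqref{hess}, the Hessian of $\la\cdot,v\ra$ on $\Sigma_t$ at $x$ is the restriction to $T_x\Sigma_t$ of
\[
A_v=-\lambda'g+\la\II,\nu\ra .
\]
The vector $\nu-n$ lies in the Lorentzian plane spanned by $o$ and $x$, and it is orthogonal to $x$. So it is spacelike or zero. Since it is also orthogonal to $n$, we obtain $|\nu|\leq|n|$. If the Hessian is indefinite, then $|\lambda'|\leq|\nu||\II(x)|$, and hence
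\begin{equation}\label{det}
|\det A_v|\leq\bigl(2|n|\,|\II(x)|\bigr)^m .
\end{equation}

Consider the map $(x,v)\mapsto v$ from the bundle $\mathcal N$ to $o^\perp$. Both have dimension $p+q$. Normalize Lebesgue measure on $o^\perp$ so that orthonormal frames have volume $1$. In the splitting $T_x\Sigma_t\oplus\mathcal N_x$, the differential of this map is block triangular, with diagonal blocks $-A_v$ and the identity. Its Jacobian with respect to the measure $dx\,d\kappa\,dn$ is therefore $|\det A_v|$. By Sard's theorem, $\la\cdot,v\ra$ is a Morse function on $\Sigma_t$ for almost every $v$. By Lemma \ref{saddle}, almost every $v\in\mathcal O$ is the image of a pair $(x,v)$ with indefinite Hessian. The area formula, \eqref{fiber}, and \eqref{det} give
\[
0<|\mathcal O|\leq C\int_{\Sigma_t}|\II|^m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose $\Lambda$ is positive and $M$ is not totally geodesic. By Lemma \ref{bounded}(2), $|\nabla h_o|\leq Ch_o$. The coarea formula and Theorem \ref{level} give
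\[
C\int_{\{h_o\leq T\}}|\II|^m\geq\int_{t_0}^T\Bigl(\int_{\Sigma_t}|\II|^m\Bigr)\frac{dt}{t}\geq c\log\frac{T}{t_0}.
\]
With \eqref{sublevel}, this proves \eqref{linear}.

Now suppose $\II\in L^s$, with $0<s\leq m$. Then $\II\in L^m$, because $\II$ is bounded, and $\Lambda$ is positive by Lemma \ref{thick}. Since \eqref{linear} fails, $M$ is totally geodesic.
\end{proof}

\section{Equivalence with Besov regularity}\label{besovsec}

We now specialize Theorem \ref{main} to uniformly spacelike boundaries.

\begin{proof}[Proof of Proposition \ref{besov}]
Under the hypothesis of (1), the tangent planes stay in a compact set of planes. For $w=(u,F(u))$ and $w'=(u',F(u'))$, we then have $|w-w'|\approx|u-u'|$, $d\sigma\approx du$, and
\[
\sinh d(T_w,T_{w'})\approx\|\nabla F(u)-\nabla F(u')\| .
\]
So (1) follows from Theorem \ref{main}.

For (2), the boundary values of $\omega$ in \eqref{graphM} form a $C^1$ map whose differential has norm less than $1$. Hence $\Lambda$ is positive, and $\Gamma$ is a spacelike $C^{1,\gamma}$ submanifold. Interchanging $\xi_0$ and $\xi_\infty$ changes the coordinate $w$ by the inversion $w\mapsto2w/\la w,w\ra$. In the inverted coordinate, $\Lambda$ is given near the origin by the graph, over its tangent plane $P$, of a $C^{1,\gamma}$ function $G$ with $G(0)=0$ and $\nabla G(0)=0$. For large $R$, the function $RG(\cdot/R)$ has $C^{1,\gamma}$ norm $O(R^{-\gamma})$ on bounded sets.

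Write $\Gamma$ as the graph of $F:P\to P^\perp$. The inversion preserves $P\setminus\{0\}$ and is smooth near this set. So $R^{-1}F(R\,\cdot)$ has $C^{1,\gamma}$ norm $O(R^{-\gamma})$ on $\{1\leq|u|\leq4\}$. In particular, $\nabla F\to0$ at infinity, and $F$ has Lipschitz constant less than $1$. Since $\gamma s>m$, the pairs with $R\leq|u|\leq2R$ and $|u'|\geq|u|$ contribute $O(R^{-\gamma s})$ to \eqref{gagliardo}. The pairs with $u$ in a fixed bounded set contribute a finite amount. We sum over dyadic $R$ and apply (1).
\end{proof}

\begin{Rem}\label{example}
The boundaries in Theorem \ref{main} need not be uniformly spacelike. Let $q=1$, and let $L_t$ be the boost of angle $t$ in the plane spanned by the first coordinate axis and the time axis. Choose a smooth function $t(r)$, $r>0$, with $|rt'(r)|\leq1/2$, which vanishes for $r\geq1$ and equals $\frac12\log\log(1/r)$ near $0$. Let $\Gamma$ be the image of the map $w(u)=L_{t(|u|)}u$, $u\in\R^m$, with $w(0)=0$. For $v=w(u)-w(u')$,
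\[
\la v,v\ra=|u-u'|^2-2\bigl(\cosh(t(|u|)-t(|u'|))-1\bigr)u_1u_1',
\]
and the last term has absolute value at most $\frac14(|u|-|u'|)^2$. Thus $\la v,v\ra\approx|u-u'|^2$ and $d\sigma\approx du$. So $\Gamma$, with its point at infinity, is a positive sphere. By \cite[Theorem A]{SST}, it bounds a complete maximal submanifold $M$.

On $|u|\approx2^{-j}$, $j\geq1$, the Gauss map has Lipschitz constant $O(2^j/j)$ for the metric $d$, and it is within $O(1/j)$ of $L_{t(|u|)}\R^m$. For $s>m$, the pairs with $|u|\approx2^{-j}$ and $|u'|\approx2^{-l}$, $l\geq j$, therefore contribute at most $C2^{-m(l-j)}(l-j+1)^sj^{-s}$ to $\cE_s(\Gamma)$. The remaining pairs contribute a finite amount, since $\Gamma$ is flat for $|u|\geq1$. Hence $\II\in L^s(M)$ for every $s>p-1$, although $d(T_w,\R^m)\to\infty$ as $w\to0$.
\end{Rem}

\end{document}
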